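\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spn}{\operatorname{span}}
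\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The Optimal Quantum Wielandt Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $(n^2-n+1)$-th power of a primitive completely positive map on $M_n(\mathbb{C})$ has a positive-definite Choi matrix. In every dimension $n\geq 2$, we give a primitive channel whose preceding power still sends a pure state to a singular state. Thus $n^2-n+1$ is the optimal bound both for the index of primitivity of a quantum channel and for the injectivity length of a matrix product state. This solves a problem of Sanz, P\'erez-Garc\'ia, Wolf and Cirac. We also obtain a quadratic bound when the Perron-Frobenius eigenspace is not one-dimensional, and apply it to quantum error correction and to the $W$ state.
\end{abstract}

\tableofcontents

\section{Introduction}

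The Perron-Frobenius (PF) theorem describes the limit of the normalized powers of a primitive nonnegative matrix. Its counterpart at finite time is Wielandt's inequality of 1950 \cite{Wie50}: for an $n\times n$ matrix, the power $(n-1)^2+1$ already has strictly positive entries, and this exponent is optimal.

Evans and H{\o}egh-Krohn extended the PF theorem to positive maps on finite-dimensional $C^*$-algebras \cite{EH78}. Huang, Jaffe, Liu and Wu extended it to planar algebras and used the PF eigenspace to encode quantum information \cite{HJLW23}. A quantum Wielandt inequality has been harder to find. There are two indices to bound. For a primitive channel $\Phi$ on $M_n(\bC)$, the index $q(\Phi)$ is the first time at which all output states have full rank. The index $i(\Phi)\geq q(\Phi)$ is the first time at which the Choi matrix has full rank. In tensor networks, $i(\Phi)$ is the injectivity length of a matrix product state, and it controls the range of the parent Hamiltonian \cite{FNW92,PVWC07}.

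P\'erez-Garc\'ia, Verstraete, Wolf and Cirac conjectured that $i(\Phi)=O(n^2)$ \cite{PVWC07}. Sanz, P\'erez-Garc\'ia, Wolf and Cirac proved a bound of order $n^4$, found an example with $i(\Phi)=n^2-n$, and asked for the optimal bounds on both indices \cite{SPWC10}; see also \cite[\S 2.1.1]{CGP19}. Micha{\l}ek and Shitov obtained $O(n^2\log n)$ \cite{MS19}, and a later preprint of Shitov gives $n^2+2n-4$ \cite{Shi23}. Rahaman \cite{Rah20} and Ekblad \cite{Ekb25} gave bounds on $q(\Phi)$ with leading term $2n^2$ by operator-algebraic methods. Aubrun and Bai showed that the maximum of $q(\Phi)$ for qubits is $3$ \cite{AB23}. To our knowledge, neither maximum was known for $n\geq3$, and the best lower bound for the maximum of $q(\Phi)$ was the classic one.

In this paper, we determine both maxima:
\begin{align*}
\max_\Phi q(\Phi)=\max_\Phi i(\Phi)=n^2-n+1 .
\end{align*}
So a quantum channel can take exactly $n-1$ more steps than any Markov chain on $n$ states. An extremal channel has two Kraus operators, and the delay comes from interference.

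The upper bound has three ingredients. If no combination of the Kraus operators is invertible, we study products of independent generic Kraus operators and show that the classic bound holds. If some combination $A$ is invertible, we count dimensions modulo the commutant of $A$. Together with an argument on algebraic groups, this produces all traceless matrices by time $n^2-n+1$. To obtain the last dimension, we show that a counterexample would have minimal growth, and we analyze minimal growth by the combinatorics of Sturmian words.

The first ingredient also applies to a direct sum of matrix algebras. This covers channels whose PF eigenspace carries logical information. It also shows that the least bond dimension of a translation-invariant representation of the $W$ state on a prime number $N$ of sites has order $\sqrt N$. The conjecture of \cite{PVWC07} had given a lower bound of order $N^{1/3}$.

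The paper is organized as follows. In \S\ref{sec:pre} we recall the two indices. In \S\ref{sec:main} we state the main theorem and construct the extremal channel. In \S\ref{sec:generic} we study generic products, and in \S\ref{sec:inv} we complete the proof. In \S\ref{sec:app} we give the applications to planar algebras, error correction and matrix product states.

\section{Preliminary}\label{sec:pre}

We write $M_n=M_n(\bC)$, and $\fsl_n$ for its subspace of traceless matrices. The product of two linear spaces of matrices means the linear span of the products of their elements. We set $L^0=\bC I$.

\subsection{Kraus Spaces}
A completely positive map on $M_n$ has the form $\Phi(\rho)=\sum_j F_j\rho F_j^*$ \cite{Choi75}. We call
\begin{align*}
L=\spn\{F_j\}
\end{align*}
its \textbf{Kraus space}. Under $M_n\cong\bC^n\otimes\bC^n$, it is the range of the Choi matrix $\widehat\Phi$, which is the Fourier transform of $\Phi$ in the language of \cite{HJLW23}. The Kraus space of $\Phi^k$ is $L^k$, and the range of $\Phi^k(vv^*)$ is $L^kv$.

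Suppose $L$ lies in a unital algebra $\cA$ and $L^N=\cA$ for some $N\geq1$. Then $L\cA=\cA$. Hence $L^k=\cA$ implies $L^{k+1}=\cA$.

\subsection{The Two Indices}
\begin{definition}
The \textbf{index of primitivity} $q(\Phi)$ is the least $k\geq1$ such that $L^kv=\bC^n$ for all $v\neq0$. The \textbf{injectivity length} $i(\Phi)=i(L)$ is the least $k\geq1$ such that $L^k=M_n$. We call $\Phi$ and $L$ \textbf{primitive} if $i(L)<\infty$.
\end{definition}

Clearly $q(\Phi)\leq i(\Phi)$. For a channel, that is, a trace-preserving completely positive map, $q(\Phi)$ is finite if and only if $i(\Phi)$ is finite \cite[Proposition 3]{SPWC10}. The same holds for every completely positive map. Indeed, if $q(\Phi)<\infty$, then $\Phi^*$ has a positive-definite PF eigenvector $C$ with eigenvalue $r>0$. The operators $r^{-1/2}C^{1/2}F_jC^{-1/2}$ define a channel with the same indices.

A primitive space $L$ has no invariant subspace other than $0$ and $\bC^n$. If $n\geq2$, it has dimension at least two.

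\section{The Quantum Wielandt Inequality}\label{sec:main}

\begin{theorem}[\bf Optimal Quantum Wielandt Inequality]\label{thm:main}
Suppose $n\geq2$ and $\Phi$ is a primitive completely positive map on $M_n$. Then
\begin{align*}
q(\Phi)\leq i(\Phi)\leq n^2-n+1 .
\end{align*}
For every $n\geq2$, there is a channel for which both inequalities are equalities.
\end{theorem}

We prove sharpness first. Let $e_0,\ldots,e_{n-1}$ be an orthonormal basis of $\bC^n$.

\begin{proposition}[\bf An Extremal Channel]\label{prop:example}
The Kraus operators
\begin{align*}
F_1=\sum_{j=0}^{n-2}e_{j+1}e_j^*,\qquad F_2=\frac{1}{\sqrt2}\,(e_0+e_1)\,e_{n-1}^*
\end{align*}
define a primitive channel $\Phi$ such that $\Phi^{n^2-n}(e_0e_0^*)$ is singular.
\end{proposition}

\begin{proof}
We have $F_1^*F_1+F_2^*F_2=I$. Consider the basis
\begin{align*}
f_j=e_j+e_{j+1}\quad(0\leq j\leq n-2),\qquad f_{n-1}=e_{n-1}.
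\end{align*}
Then $F_1f_j=f_{j+1}$ for $j\leq n-2$, and $F_1f_{n-1}=0$. Also $F_2f_j=f_0/\sqrt2$ for $j=n-2,n-1$, and $F_2f_j=0$ otherwise. Let $\Gamma$ be the directed graph with edges
\begin{align*}
0\to1\to\cdots\to n-1,\qquad n-2\to0,\qquad n-1\to0 .
\end{align*}
Then $L^mf_0$ is spanned by those $f_j$ for which $\Gamma$ has a walk of length $m$ from $0$ to $j$.

The graph is strongly connected, with cycles of coprime lengths $n-1$ and $n$. So $L^mf_0=\bC^n$ for large $m$. The right action on the row vectors $e_{n-1-j}^*$ is described by the same graph, so $e_{n-1}^*L^m$ contains all row vectors for large $m$. Hence $L^mF_2L^m=M_n$, and $\Phi$ is primitive.

We have $L^je_0=\bC e_j$ for $j\leq n-1$, and $L^ne_0=\bC f_0$. A walk from $0$ to $n-1$ has length $a(n-1)+bn$ with $a\geq1$ and $b\geq0$. If this number is divisible by $n$, then $a\geq n$. So it never equals $n^2-2n$. Therefore $L^{n^2-n}e_0=L^{n^2-2n}f_0$ does not contain $f_{n-1}$.
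\end{proof}

\begin{remark}
The graph $\Gamma$ is Wielandt's extremal graph \cite{Wie50}. It also underlies the example with $i(\Phi)=n^2-n$ in \cite{SPWC10}. Here the state $e_{n-1}$ is sent to a superposition of $e_0$ and $e_1$, where Wielandt's Markov chain would produce a mixture.
\end{remark}

\begin{remark}
Complete positivity cannot be weakened to positivity in Theorem \ref{thm:main}: a primitive positive map on $M_2$ can have index of primitivity $4$ \cite{AB23}. We do not determine the optimal bound for positive maps.
\end{remark}

\section{Generic Products}\label{sec:generic}

In this section, $\cA=\bigoplus_{t}M_{n_t}$ is a finite direct sum, and $L\subseteq\cA$ is a subspace with $L^N=\cA$ for some $N\geq1$.

\subsection{The Stable Rank}
Choose a basis $F_1,\ldots,F_d$ of $L$. Let $\bK$ be the field of rational functions over $\bC$ in independent variables $\xi_{i,s},\xi'_{i,s}$, where $i\in\mathbb{Z}$ and $1\leq s\leq d$. In $\cA_\bK=\cA\otimes\bK$, define
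\begin{align*}
X_i=\sum_s\xi_{i,s}F_s,\quad Y_i=\sum_s\xi'_{i,s}F_s,\quad P_a=X_1X_2\cdots X_a,\quad Q_a=Y_a\cdots Y_2Y_1 ,
\end{align*}
with $P_0=Q_0=I$.

Let $\rho_t(a)$ be the rank of the $t$-th block of $P_a$. It is also the rank of that block in any product of $a$ distinct $X$'s and $Y$'s. The sequence $\rho_t(a)$ is non-increasing, starts at $n_t$, and never vanishes. We call its limit $r_t\geq1$ the \textbf{stable rank} of the block.

Frobenius' rank inequality gives $2\rho_t(a+1)\leq\rho_t(a)+\rho_t(a+2)$. So the sequence decreases strictly until it reaches $r_t$. With $\nu=\max_t(n_t-r_t)$, we obtain
\begin{align}\label{eq:stable}
P_a\cA_\bK=P_\nu\cA_\bK,\qquad \cA_\bK Q_a=\cA_\bK Q_\nu,\qquad a\geq\nu .
\end{align}

\subsection{A Bound by the Stable Rank}
\begin{theorem}[\bf Stable Rank Bound]\label{thm:stable}
We have $L^k=\cA$ for all
\begin{align*}
k\geq\sum_t r_t^2-1+2\max_t\,(n_t-r_t).
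\end{align*}
In particular, $L^k=\cA$ for all $k\geq\dim\cA-1$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the automorphism of $\bK$ that sends $\xi_{i,s}$ to $\xi_{i+1,s}$ and fixes each $\xi'_{i,s}$. Let $\tau$ shift the $\xi'_{i,s}$ and fix the $\xi_{i,s}$. Both act entrywise on $\cA_\bK$. Define
\begin{align*}
\theta(Z)=X_1\,\sigma(Z),\qquad \eta(Z)=\tau(Z)\,Y_1 .
\end{align*}
These semilinear maps commute, and $\theta^a\eta^b(I)=P_aQ_b$.

The space $\cW=P_\nu\cA_\bK Q_\nu$ has dimension $m=\sum_tr_t^2$ over $\bK$. By Equation \eqref{eq:stable}, both $\theta$ and $\eta$ map $\cW$ onto itself, so they are bijective on it. Put $\beta=\theta\eta^{-1}$ on $\cW$, and let
\begin{align*}
\cN=\spn_\bK\{\beta^j(P_\nu Q_\nu):\ j\geq0\}.
\end{align*}
The spans of the initial segments of this sequence increase strictly until they become constant. So the terms with $j<m$ span $\cN$. Moreover, $\beta\cN=\cN$.

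We claim that $\cN=\cW$. Choose a basis $Z_1,\ldots,Z_h$ of $\cN$. Choose $c\geq\nu$ such that its entries involve only variables with $|i|\leq c$. Put $a=2c+N+1$ and
\begin{align*}
\cN'=\theta^a\cN=\eta^a\cN .
\end{align*}
Let $\bK_0$ be the subfield generated by all variables except those of $X_{c+1},\ldots,X_{c+N}$. The basis $\eta^a(Z_j)=\tau^a(Z_j)Q_a$ of $\cN'$ has entries in $\bK_0$. Hence $\cN'$ is defined by linear equations over $\bK_0$. Its other basis is
\begin{align*}
\theta^a(Z_j)=P_c\,(X_{c+1}\cdots X_{c+N})\,R_j,\qquad R_j=X_{c+N+1}\cdots X_a\,\sigma^a(Z_j),
\end{align*}
and $P_c$ and $R_j$ have entries in $\bK_0$.

Thus we may substitute arbitrary elements of $L$ for $X_{c+1},\ldots,X_{c+N}$ and remain in $\cN'$. Since $L^N=\cA$, we obtain
\begin{align*}
\cN'=\sum_jP_c\,\cA_\bK R_j .
\end{align*}
In particular, $\cN'$ is stable under left multiplication by $P_c\cA_\bK=P_\nu\cA_\bK$. By the symmetric argument, it is stable under right multiplication by $\cA_\bK Q_\nu$. It contains $P_{a+\nu}Q_\nu$, which is nonzero in every block and so generates $\cA_\bK$ as a two-sided ideal. Therefore $\cN'=\cW$, and the claim follows.

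Let $k=m-1+2\nu$. The space $\cW=\eta^{m-1}\cN$ is spanned by the products $P_{\nu+j}Q_{\nu+m-1-j}$ with $0\leq j<m$. They all lie in $L^k\otimes\bK$. So $P_\nu ZQ_\nu\in L^k\otimes\bK$ for every $Z\in\cA$. Substituting complex numbers for the variables gives
\begin{align*}
L^k\supseteq L^\nu\cA L^\nu=\cA .
\end{align*}
The last assertion follows from $r_t^2+2(n_t-r_t)\leq n_t^2$.
\end{proof}

\begin{corollary}\label{cor:singular}
Suppose $L\subseteq M_n$ is primitive and contains no invertible matrix. Then $i(L)\leq(n-1)^2+1$.
\end{corollary}

\begin{proof}
The stable rank satisfies $1\leq r\leq n-1$. So
\begin{align*}
i(L)\leq(r-1)^2+2n-2\leq(n-2)^2+2n-2=(n-1)^2+1 .\qquad\qedhere
\end{align*}
\end{proof}

\begin{remark}
The bound $\dim\cA-1$ is attained when $\cA$ is commutative: take $L$ to be spanned by $I$ and an element with distinct coordinates.
\end{remark}

\section{Kraus Spaces with an Invertible Element}\label{sec:inv}

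In this section, $n\geq2$ and $L\subseteq M_n$ is a primitive space that contains an invertible matrix. We put $\kappa=n^2-n+1$.

\begin{notation}
Let $L^\times=L\cap GL_n$. This is an irreducible variety, and it spans $L$. For $A\in L^\times$, let $\{A\}'$ be the commutant of $A$, and put
\begin{align*}
\alpha(Z)=A^{-1}ZA,\qquad U_j=A^{-j}L^j,\qquad g_j=\dim U_j-\dim\left(U_j\cap\{A\}'\right).
\end{align*}
\end{notation}

Directly from the definition,
\begin{align}\label{eq:U}
U_j+\alpha(U_j)\subseteq U_{j+1},\qquad U_{i+j}=\alpha^j(U_i)\,U_j .
\end{align}
In particular, $U_{j+1}=\alpha(U_j)U_1$, so the sequence $U_j$ is constant once two consecutive terms agree. Hence $\dim L^j$ increases strictly until it reaches $n^2$. This observation is from \cite{PVWC07}. We refine it by working modulo $\{A\}'$.

\subsection{The Traceless Matrices}

\begin{lemma}\label{lem:normal}
There is a least integer $J\geq1$ such that $A^{-1}L^JA=L^J$ for all $A\in L^\times$, and $J\leq\kappa$. If $J=\kappa$, then there is $A\in L^\times$ with $g_j=j$ for $0\leq j\leq\kappa-1$.
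\end{lemma}

\begin{proof}
Let $\Omega_j$ be the Zariski closed set of those $A\in L^\times$ with $A^{-1}L^jA=L^j$.

Fix $A$. The number $g_j$ is the dimension of the image of $U_j$ in $M_n/\{A\}'$. Since $\dim\{A\}'\geq n$, we have
\begin{align*}
0=g_0\leq g_1\leq g_2\leq\cdots\leq\kappa-1 .
\end{align*}
Suppose $g_j=g_{j-1}$. Then $U_j=U_{j-1}+(U_j\cap\{A\}')$. By Equation \eqref{eq:U}, $\alpha(U_j)\subseteq U_j$, that is, $A\in\Omega_j$. This happens for some $1\leq j\leq\kappa$.

Thus $\Omega_1,\ldots,\Omega_\kappa$ cover the irreducible variety $L^\times$, and one of them equals $L^\times$. If $J=\kappa$, we can choose $A$ outside $\Omega_1,\ldots,\Omega_{\kappa-1}$. Then $g_0<g_1<\cdots<g_{\kappa-1}\leq\kappa-1$, so $g_j=j$.
\end{proof}

\begin{lemma}\label{lem:group}
If $i(L)\geq\kappa$, then $L^\times$ generates a Zariski dense subgroup of $GL_n$.
\end{lemma}

\begin{proof}
Fix $A\in L^\times$. Let $G_0$ be the group of nonzero scalars. For $j\geq1$, let $G_j$ be the Zariski closure in $GL_n$ of
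\begin{align*}
\{A^{-j}B_1\cdots B_j:\ B_1,\ldots,B_j\in L^\times\}.
\end{align*}
Each $G_j$ is irreducible and spans $U_j$. As in Equation \eqref{eq:U}, we have $G_j\cup\alpha(G_j)\subseteq G_{j+1}$, and $G_{i+j}$ is the closure of the product set $\alpha^j(G_i)G_j$.

Let $j$ be the first index with $G_j=G_{j+1}$, and put $G=G_j$. Then $\dim G\geq j+1$, $\alpha(G)=G$, and $G_l=G$ for all $l\geq j$. So $GG\subseteq G_{2j}=G$. A closed submonoid of $GL_n$ is a subgroup, so $G$ is a group. Moreover, $U_j=U_l=M_n$ for large $l$. Hence
\begin{align}\label{eq:dimG}
\dim G\geq i(L)+1\geq n^2-n+2 .
\end{align}

Suppose $G\neq GL_n$. As $G$ contains the scalars, the simple group $PGL_n$ acts faithfully on the irreducible variety $GL_n/G$. So does its maximal torus, of dimension $n-1$. A faithful torus action on an irreducible variety has trivial generic stabilizer. Hence $\dim GL_n/G\geq n-1$, contrary to Inequality \eqref{eq:dimG}.
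\end{proof}

\begin{proposition}\label{prop:traceless}
If $i(L)>\kappa$, then $J=\kappa$ and $L^\kappa=\fsl_n$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:normal} and \ref{lem:group}, $L^J$ is invariant under conjugation by $GL_n$. So it is one of $0$, $\bC I$, $\fsl_n$ and $M_n$. Primitivity excludes the first two, and $J\leq\kappa<i(L)$ excludes the last. Thus $L^J=\fsl_n$.

Take linearly independent $A,B\in L^\times$. Then $L^{J+1}$ contains the distinct hyperplanes $\fsl_nA$ and $\fsl_nB$. Hence $i(L)\leq J+1$, which forces $J=\kappa$.
\end{proof}

It remains to exclude the situation of Proposition \ref{prop:traceless}.

\subsection{Reduction to Minimal Growth}

\begin{lemma}\label{lem:commuting}
Let $A\in L^\times$ and $Z\in U_{n+1}\cap\{A\}'$. Suppose the minimal polynomial of $Z$ has degree $\mu$ with $2\leq\mu\leq n-2$. Then $i(L)<\kappa$.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_\mu$ be the roots of the minimal polynomial, with multiplicity. Put
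\begin{align*}
Z_s=(Z-c_1)\cdots(Z-c_s),\qquad d_s=\rank Z_{s-1}-\rank Z_s\geq1 ,
\end{align*}
so that $Z_0=I$ and $Z_\mu=0$. The $h$-th occurrence of a factor $Z-c$ lowers the rank by the number of Jordan blocks with eigenvalue $c$ and size at least $h$. This number is non-increasing in $h$. So we can order the roots such that $d_1\geq\cdots\geq d_\mu$. As $\sum_sd_s=n$, we have $d_1\leq n-1$ and $sd_s\leq n$.

Fix $s$, and consider the increasing sequence
\begin{align*}
W_l=Z_{s-1}U_l+Z_sM_n\subseteq Z_{s-1}M_n .
\end{align*}
Since $\alpha(Z)=Z$, we have $W_{l+1}=\alpha(W_l)U_1$. Also $W_l=Z_{s-1}M_n$ for large $l$. So the sequence increases strictly until it reaches $Z_{s-1}M_n$. Modulo $Z_sM_n$, its dimension starts at $1$ and ends at $nd_s$. Thus $W_{nd_s-1}=Z_{s-1}M_n$.

By Equation \eqref{eq:U}, $ZU_l\subseteq U_{l+n+1}$. Therefore
\begin{align*}
Z_{s-1}M_n\subseteq U_{k_s}+Z_sM_n,
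\end{align*}
where
\begin{align*}
k_s=(s-1)(n+1)+nd_s-1=n(s+d_s-1)+s-2 .
\end{align*}
Using these inclusions for $s=1,\ldots,\mu$, we get $i(L)\leq\max_sk_s$.

We have $k_1\leq n(n-1)-1<\kappa$. Let $2\leq s\leq n-2$. If $s+d_s\leq n-1$, then $k_s\leq n(n-2)+n-4<\kappa$. Otherwise $d_s\geq2$ and $n\leq s+d_s\leq sd_s\leq n$. This forces $s=d_s=2$ and $n=4$, and then $k_s=12<\kappa$.
\end{proof}

\begin{proposition}\label{prop:slow}
If $i(L)>\kappa$, then $n\geq3$ and $\dim L^j=j+1$ for $0\leq j\leq n+1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:traceless} and Lemma \ref{lem:normal}, we can choose $A$ with $g_j=j$ for $j\leq\kappa-1$. Since $L^\kappa=\fsl_n$, the spaces $L$ and $L^{\kappa-1}$ are orthogonal for the bilinear form $\Tr(ZZ')$. So $\dim U_{\kappa-1}\leq n^2-2$, and
\begin{align}\label{eq:small}
\dim\left(U_{\kappa-1}\cap\{A\}'\right)\leq n^2-2-(\kappa-1)=n-2 .
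\end{align}
This space contains $I$. Hence $n\geq3$, and so $n+1\leq\kappa-1$.

Let $Z\in U_{n+1}\cap\{A\}'$. As $(n-2)(n+1)\leq\kappa-1$, the powers $I,Z,\ldots,Z^{n-2}$ lie in $U_{\kappa-1}\cap\{A\}'$. By Inequality \eqref{eq:small}, they are linearly dependent. Lemma \ref{lem:commuting} now shows that $Z$ is a scalar. Therefore $\dim L^j=g_j+1=j+1$ for $j\leq n+1$.
\end{proof}

\subsection{The Structure of Minimal Growth}

The next proof uses the Rauzy graphs of Sturmian words \cite[Chapter 2]{Lot02}. It also uses the elimination of leading words, as in the proof of Bergman's gap theorem \cite[Chapter 2]{KrL00}. We give all the arguments needed.

\begin{theorem}[\bf Minimal Growth]\label{thm:sturm}
Suppose $n\geq3$ and $\dim L^j=j+1$ for $0\leq j\leq n+1$. If $n\geq4$, suppose also that $\dim L^N>N+1$ for some $N$. Then $LA^{-1}$ is an algebra for some $A\in L^\times$.
\end{theorem}

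\begin{proof}
\textit{Step 1: There is a nonzero $y\in L$ with $y^2=0$.}
As $\dim L=2$ and $\dim L^2=3$, the multiplication $L\otimes L\to L^2$ kills a nonzero tensor.

Suppose that this tensor has rank two. Then there is a linear automorphism $\gamma$ of $L$ with $u\gamma(v)=v\gamma(u)$ for all $u,v\in L$. For an eigenvector $v$ of $\gamma$, we get $Lv=vL$. So $\im v$ is $L$-invariant, and $v$ is invertible. Then $L^j=v^j(v^{-1}L)^j$ for all $j$. But $v^{-1}L$ generates a commutative algebra, which contradicts primitivity.

So the tensor has rank one, and $uv=0$ for some nonzero $u,v\in L$. If $u$ and $v$ were independent, $\im v$ would be a nontrivial invariant subspace. Hence $y=v$ satisfies $y^2=0$.

If $n=3$, then $y$ has rank one. So $LA^{-1}=\spn\{I,yA^{-1}\}$ is an algebra for every $A\in L^\times$. From now on, $n\geq4$.

\smallskip
\textit{Step 2: The graph of words.}
Complete $y$ to a basis $x,y$ of $L$. Call a word in $x,y$ \emph{admissible} if its value in $M_n$ is nonzero. Say that the basis is \emph{monomial up to $l$} if, for each $j\leq l$, the admissible words of length $j$ have linearly independent values. For $l\leq n+1$, there are then exactly $j+1$ such words.

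Every choice of $x$ is monomial up to $2$. We show by induction that some choice is monomial up to $n+1$. Suppose that the basis is monomial up to $l-1$, where $3\leq l\leq n+1$.

Form a directed graph whose vertices are the $l-1$ admissible words of length $l-2$. Its edges are the $l$ admissible words of length $l-1$, each running from its prefix to its suffix. Every longer admissible word is a path in this graph. For any vertices $u,v$, primitivity gives a word $z$ with $uzv\neq0$. So the graph is strongly connected. Hence one vertex $w$ has out-degree two, one vertex $w'$ has in-degree two, and all other in-degrees and out-degrees are one.

The paths with two edges are words of length $l$, and they span $L^l$. If $w\neq w'$, there are $l+1$ of them. They form a basis of $L^l$, so $x,y$ is monomial up to $l$.

Suppose $w=w'$. Then the graph consists of two cycles that meet only at $w$, and their lengths add up to $l$. There are $l+2$ paths with two edges. They satisfy a linear relation $R$, unique up to a scalar. If $R$ is a single word, then $x,y$ is again monomial up to $l$. We arrange this in Steps 3 and 4.

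\smallskip
\textit{Step 3: The extreme words of $R$.}
Four of the paths with two edges have middle vertex $w$. Two of these stay on one cycle, and we call them \emph{straight}. The two straight words end in different letters.

Let $e$ be the first or the last word of $R$ in lexicographic order. We claim that $e$ is straight. Using $R$, any word containing $e$ can be rewritten as a combination of words that are all later, or all earlier. So $L^N$ is spanned by the paths that avoid $e$, for all $N\geq l$. These paths have $m=N-l+2$ edges.

Suppose $e$ passes from one cycle to the other. A path avoiding $e$ changes cycles at most once, and only in the opposite direction. There are $l$ paths that do not change cycles, and $m-1$ that do. So $\dim L^N\leq l+m-1=N+1$ for all $N\geq l$, contrary to the hypothesis.

Suppose the middle vertex of $e$ is $u\neq w$. Let the cycle containing $u$ have $a$ edges from $u$ to $w$ and $b$ edges from $w$ to $u$. Let the other cycle have length $p$, so that $p+a+b=l$. A long path avoiding $e$ begins with at most $a$ edges of the cycle containing $u$, then follows the other cycle, and ends with at most $b$ edges of the cycle containing $u$. It is determined by its first edge and the length of this final part. So, for large $N$,
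\begin{align*}
\dim L^N\leq(p+a)(b+1)\leq\frac{(l+1)^2}{4}\leq\frac{(n+2)^2}{4}<n^2 .
\end{align*}
This contradicts primitivity and proves the claim.

Consequently, if one of the two straight words is absent from $R$, then $R$ is a single word.

\smallskip
\textit{Step 4: Removing a straight word.}
First suppose that $yx^sy=0$ for all $0\leq s\leq l-3$. This property persists when $x$ is replaced by $x'=x+ty$ with $t\in\bC$. It implies that the $j+1$ words of length $j\leq l-1$ with at most one $y$ form a basis of $L^j$. So every basis $x',y$ is monomial up to $l-1$, with a graph of the same form.

Here $w=x^{l-2}$, and the straight words are $x^l$ and $yx^{l-2}y$. Write
\begin{align*}
R=\lambda\, x^l+\sum_{a=0}^{l-1}c_a\,x^ayx^{l-1-a}+c\,yx^{l-2}y .
\end{align*}
If $\lambda=0$, we are done. Otherwise, substitute $x=x'-ty$ and discard the words that are not paths. In the new relation, the coefficient of $(x')^l$ is $\lambda$, and that of $y(x')^{l-2}y$ is
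\begin{align*}
\lambda t^2-(c_0+c_{l-1})\,t+c .
\end{align*}
Choose $t$ to be a root of this polynomial, and replace $x$ by $x'$.

Now suppose that $yx^sy\neq0$ for some $s\leq l-3$, and take the least such $s$. Then $s\geq1$. The basis is monomial up to $s+2$, so the relation in length $s+2$ is a single word. By Step 3 in that length, this word is straight. It is not $yx^sy$, so $x^{s+2}=0$.

Since $wx\neq0$, the word $w$ ends in at most $s$ letters $x$. As its length exceeds $s$, it contains $y$. Since $wy\neq0$, it must end in $yx^s$. Hence
\begin{align}\label{eq:forced}
wxx=0,\qquad wyy=0 .
\end{align}

For all but finitely many $t\neq0$, the matrix $A=x+ty$ is invertible. Since $\dim L^l<n^2$, we have $\dim L^{l+1}>\dim L^l$. So there is a nonzero linear functional $\varphi$ on $L^{l+1}$ that vanishes on $AL^l$. For every word $u$ of length $l$,
\begin{align*}
\varphi(xu)=-t\,\varphi(yu).
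\end{align*}
If $u$ does not begin with $w$, then one of $xu$ and $yu$ is zero, so $\varphi$ vanishes on both. By Equation \eqref{eq:forced}, only $u=wxy$ and $u=wyx$ remain. Thus $\varphi(ywxy)$ and $\varphi(ywyx)$ are not both zero.

Let $c_{ab}$ be the coefficient of $awb$ in $R$, for $a,b\in\{x,y\}$. Applying $\varphi$ to $Ry=0$ and $Rx=0$, we get
\begin{align*}
(c_{yx}-tc_{xx})\,\varphi(ywxy)=0,\qquad (c_{yy}-tc_{xy})\,\varphi(ywyx)=0 .
\end{align*}
So $(c_{yx}-tc_{xx})(c_{yy}-tc_{xy})=0$ for infinitely many $t$. Therefore $c_{xx}=c_{yx}=0$ or $c_{xy}=c_{yy}=0$. In either case a straight word is absent from $R$. This completes the induction.

\smallskip
\textit{Step 5: The ranges of $x$ and $y$ are complementary.}
The basis is now monomial up to $n+1$. Fix an invertible $A=x+ty$ with $t\neq0$. Then $\im x+\im y=\bC^n$. Each of the $n+1$ admissible words of length $n$ has an admissible extension to the right, and there are $n+2$ such extensions in all. So exactly one word $\omega$ of length $n$ has both $\omega x\neq0$ and $\omega y\neq0$.

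Suppose $0\neq v\in\im x\cap\im y$. Then every word of length $n$ other than $\omega$ kills $v$. Since $A$ is invertible, a word that does not kill $v$ has an extension to the left that does not kill $v$. So, for each $j\leq n$, the suffix of $\omega$ of length $j$ is the only word of that length that does not kill $v$.

It follows that $L^jv=\bC A^jv$ for $j\leq n$, and that each of $v,Av,\ldots,A^{n-1}v$ is killed by $x$ or by $y$. By the Cayley-Hamilton theorem, the span of these vectors contains $A^nv$. So it is $L$-invariant and equals $\bC^n$. Thus $\ker x+\ker y=\bC^n$, and $\rank x+\rank y\leq n$. This is impossible, because $\im x$ and $\im y$ span $\bC^n$ and both contain $v$.

Hence $\bC^n=\im x\oplus\im y$. The identity $I=xA^{-1}+tyA^{-1}$ shows that $tyA^{-1}$ is the projection onto $\im y$ along $\im x$. So $LA^{-1}=\spn\{I,tyA^{-1}\}$ is an algebra.
\end{proof}

\subsection{Proof of the Main Theorem}

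\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be the Kraus space of $\Phi$, and suppose $i(L)>\kappa$. By Corollary \ref{cor:singular}, $L$ contains an invertible matrix. By Proposition \ref{prop:traceless}, $L^\kappa=\fsl_n$. By Proposition \ref{prop:slow}, $n\geq3$ and $\dim L^j=j+1$ for $j\leq n+1$. If $n\geq4$, then $\dim L^\kappa=n^2-1>\kappa+1$.

So Theorem \ref{thm:sturm} applies, and $LA^{-1}L\subseteq L$ for some $A\in L^\times$. Take a non-scalar $B\in LA^{-1}$. Then
\begin{align*}
B\,\fsl_n=BL^\kappa\subseteq L^\kappa=\fsl_n .
\end{align*}
Thus $\Tr(BZ)=0$ for every traceless $Z$, and $B$ is a scalar. This contradiction proves the upper bound. The channel of Proposition \ref{prop:example} has $q(\Phi)\geq\kappa$, so it attains equality.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Planar Algebras}
We use the notation of \cite{HJLW23}. Let $\sP$ be a $C^*$-planar algebra, and let $x\in\sP_{2,\pm}$ be $\mathfrak{F}$-positive, that is, $\widehat x\geq0$. If $x$ is irreducible, then a bounded convolution power of $e_1+\widehat x$ makes every nonzero positive element strictly positive, where $e_1$ is the Jones projection \cite[\S3]{HJLW23}. For primitive $x$, we can remove the term $e_1$.

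\begin{corollary}
Write $\sP_{1,\pm}\cong\bigoplus_tM_{n_t}$ and $n=\sum_tn_t$. Suppose there is $k\geq1$ such that $y*\widehat x^{(*k)}$ is strictly positive for every nonzero positive $y\in\sP_{1,\pm}$. Then this holds for every $k\geq n^2-n+1$.
\end{corollary}

\begin{proof}
The map $\Phi(y)=y*\widehat x$ is completely positive. Indeed, $\sum_{i,j}a_i^*\Phi(y_i^*y_j)a_j$ is the left partial trace of $z^*\widehat xz$, where $z=\sum_j\overline{y_j}\otimes a_j$.

The case $n=1$ is clear. For $n\geq2$, let $E\colon M_n\to\bigoplus_tM_{n_t}$ be the compression to the diagonal blocks. It is completely positive and faithful, and $(\Phi E)^k=\Phi^kE$. Apply Theorem \ref{thm:main} to $\Phi E$.
\end{proof}

\subsection{The PF Eigenspace and Quantum Error Correction}
Let $\Phi$ be a channel on $M_n$ with a positive-definite fixed point. Suppose that $\Phi^k$ converges, and let $\Phi_\infty$ be its limit, the PF projection. Put $\cC=\{F_j,F_j^*\}'$ and $\cA=\cC'$.

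We recall the structure of the fixed points \cite{Lin99}. There are a decomposition $\bC^n=\bigoplus_t\bC^{n_t}\otimes\bC^{m_t}$ and positive-definite states $\zeta_t\in M_{n_t}$ such that
\begin{align}\label{eq:PF}
\cA=\bigoplus_tM_{n_t}\otimes I,\qquad \Phi_\infty(\rho)=\bigoplus_t\zeta_t\otimes\Tr_{\bC^{n_t}}(p_t\rho p_t).
\end{align}
Here $p_t$ is the projection onto the $t$-th summand. With $\zeta=\bigoplus_t\zeta_t\otimes I$, the PF eigenspace is $\zeta\cC$. This is the space of logical mixed states in \cite{HJLW23}.

\begin{theorem}[\bf Domination of the PF Projection]\label{thm:PF}
For every $k\geq\max\{1,\dim\cA-1\}$, the following statements hold.
\begin{enumerate}
\item The Kraus operators of $\Phi^k$ span $\cA$.
\item We have $\Phi^k=\varepsilon\Phi_\infty+(1-\varepsilon)\Psi$ for some $0<\varepsilon<1$ and some channel $\Psi$.
\item A projection $p$ defines a correctable code for $\Phi^k$ if and only if $p\cA p=\bC p$. In this case the code is correctable for every power of $\Phi$.
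\end{enumerate}
If $\cA\cong M_d$ with $d\geq2$, then these statements hold for $k\geq d^2-d+1$, and this bound is optimal for (1) and (2).
\end{theorem}

\begin{proof}
By Equation \eqref{eq:PF}, the Kraus space of $\Phi_\infty$ is $\cA$. We have $L^N\subseteq\cA$ for all $N$, and the rank of the Choi matrix is lower semicontinuous. So $L^N=\cA$ for large $N$. Now (1) follows from Theorem \ref{thm:stable}, or from Theorem \ref{thm:main} when $\cA\cong M_d$.

Statement (2) says that the range of $\widehat{\Phi^k}$ contains that of $\widehat{\Phi_\infty}$. So it is equivalent to (1).

The Knill-Laflamme condition \cite{KL97} for $\Phi^k$ is $p(L^k)^*L^kp\subseteq\bC p$. The space $(L^k)^*L^k$ always lies in $\cA$, and it equals $\cA$ when (1) holds. This gives (3).

For optimality, tensor the channel of Proposition \ref{prop:example} on $M_d$ with an identity channel.
\end{proof}

\begin{remark}
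Singh, Rahaman and Datta showed that the one-shot zero-error capacities of $\Phi^k$ stabilize within $n^2$ steps \cite{SRD24}. That result, like (3), concerns the increasing spaces $(L^k)^*L^k$. Statements (1) and (2) concern the spaces $L^k$ themselves, which need not be nested.
\end{remark}

\subsection{Matrix Product States}
Matrices $F_0,\ldots,F_{d-1}\in M_n$ define the translation-invariant matrix product state
\begin{align}\label{eq:MPS}
\psi_N=\sum_{j_1,\ldots,j_N}\Tr(F_{j_1}\cdots F_{j_N})\,|j_1\cdots j_N\rangle
\end{align}
of bond dimension $n$. Suppose their span $L$ is primitive. A parent Hamiltonian of range greater than $i(L)$ is gapped and has $\psi_N$ as its unique ground state for large $N$ \cite{FNW92,PVWC07}. By Theorem \ref{thm:main}, range $n^2-n+2$ always suffices.

One motivation for the conjecture in \cite{PVWC07} was the state
\begin{align*}
W_N=|10\cdots0\rangle+|01\cdots0\rangle+\cdots+|0\cdots01\rangle .
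\end{align*}
We use two standard facts on canonical forms \cite{PVWC07,CPSV21}.
\begin{enumerate}
\item A nonzero irreducible tuple of $m\times m$ matrices has a period $h\leq m$. Words whose length is not divisible by $h$ have trace zero, and the tuple is primitive if $h=1$.
\item Suppose that no two of finitely many primitive tuples, of sizes $n_t$, agree up to similarity and a scalar. Then the words of any sufficiently large length in their direct sum span $\bigoplus_tM_{n_t}$.
\end{enumerate}

\begin{theorem}[\bf Bond Dimension of the $W$ State]
Let $N$ be an odd prime. The least bond dimension $n$ for which $W_N$ has the form \eqref{eq:MPS} satisfies
\begin{align*}
\sqrt{N/2}<n<3\lceil\sqrt N\,\rceil .
\end{align*}
\end{theorem}

\begin{proof}
Suppose $W_N=\psi_N$ and $N\geq2n^2$. Traces depend only on composition factors, so we may assume that the tuple is a direct sum of irreducible tuples. As $N>n$ is prime, only primitive summands contribute. Summands that agree up to similarity and a scalar contribute proportional vectors.

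After collecting such summands, we have $W_N=\sum_tc_t\psi_N^{(t)}$, where all $c_t\neq0$ and the tuples are as in fact (2). By Theorem \ref{thm:stable}, the words of each length $k\geq n^2-1$ in their direct sum span $\cA=\bigoplus_tM_{n_t}$. This applies to $k=(N\pm1)/2$.

The bilinear form $\sum_tc_t\Tr(Z_tZ'_t)$ on $\cA$ is nondegenerate. So the Schmidt rank of $W_N$ between two intervals of these lengths is $\sum_tn_t^2$. But this Schmidt rank is $2$. Hence there are two summands, both of size one, and $W_N$ is a sum of two product vectors. Contracting $N-3$ sites with $\langle0|$ gives the same conclusion for $W_3$, which is false \cite{DVC00}. This proves the lower bound.

For the upper bound, put $p=\lceil\sqrt N\,\rceil$. Write $N=ap+s$ with $a\geq0$ and $p\leq s<2p$. Then $p$ and $s$ are coprime. Take two directed cycles, of lengths $p$ and $s$, with one common vertex. Label one edge of the second cycle by $1$, and all other edges by $0$. Let $F_j$ be the adjacency matrix of the edges with label $j$.

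A closed walk of length $N$ runs through the second cycle $b$ times, where $b\equiv1\pmod p$ and $b\leq N/s\leq p$. So $b=1$. Each word with a single letter $1$ labels exactly one such walk. Hence $\psi_N=W_N$, with bond dimension $p+s-1<3p$.
\end{proof}

\end{document}
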